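\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Gc}{G^{\circ}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
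\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sfA}{\mathsf{A}}

\begin{document}

\title{On rigid equivariant compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 14J50, 14M27}
\keywords{Automorphism group, equivariant compactification, proper action, reductive group, invariant valuation}

\begin{abstract}
Let $G$ be a reductive group of positive dimension in characteristic zero, acting faithfully and properly on a smooth quasi-projective variety $U$ of dimension at least $2$. We prove that $U$ has a smooth projective equivariant compactification whose full automorphism group is $G$. For smooth varieties, this confirms an expectation formulated by Koll\'ar in 2006. His own results concern tori and projective linear groups, require further assumptions on $U$, and control only the automorphisms that preserve a polarization.
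\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Equivariant compactifications}

In 1974, H.~Sumihiro \cite{Su74} proved that a normal quasi-projective variety $U$ with an action of a linear algebraic group $G$ has a projective equivariant compactification. The compactifications met in practice often have many more symmetries than those one started with. For instance a torus is compactified by a projective space, and the wonderful compactification of an adjoint group $G$ carries an action of $G\times G$.

In his work on non-quasi-projective moduli spaces, J.~Koll\'ar asked when there is a projective compactification whose automorphism group is \emph{exactly} $G$, see \cite[Question~7]{Ko06}. He pointed out that this fails for the orthogonal group acting on the complement of a quadric in projective space, and proposed to restrict to proper actions. The group $\Gm$ acting on itself is then still a negative example, and he suggested that there might be no other one with $G$ reductive.

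In \cite[Proposition~8]{Ko06} he obtained a partial result. It assumes that $G$ is a torus or $\mathrm{PGL}_n$, that the action is proper and generically free, that $U$ is smooth with torsion Picard group, and that $U$ has a smooth compactification with N\'eron--Severi group $\bbZ$. The conclusion is that there are a smooth equivariant compactification $W$ and an ample class $L$ such that $\Aut(W,L)=G$.

\subsection{The main result}

We work over an algebraically closed field $k$ of characteristic $0$. Reductive groups are not assumed to be connected.

\begin{thm}\label{thm:main}
Let $G$ be a reductive group of positive dimension, acting faithfully and properly on a smooth quasi-projective variety $U$ with $\dim U\geq 2$. Then there exists a smooth projective $G$-equivariant compactification $W$ of $U$, with simple normal crossing boundary, such that
\[
\Aut(W)=G.
\]
Moreover, $W$ can be chosen to dominate any given projective $G$-equivariant compactification of $U$.
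\end{thm}

\begin{rmk}
\begin{enumerate}
\item If $\dim U=1$, the other assumptions force $U=\Gm$, and $G$ is $\Gm$ or $\Gm\rtimes\bbZ/2\bbZ$. The only smooth compactification is $\bbP^1$. So the exceptions are Koll\'ar's example and its extension by the inversion.
\item The assumption $\dim G>0$ cannot be dropped. A finite group acts properly on a projective variety, and in that case there is no compactification to choose.
\item We treat only smooth $U$, which is the setting of Koll\'ar's partial result and of its application to moduli spaces. We make no claim for singular $U$.
\end{enumerate}
\end{rmk}

Let us explain the difficulty. The identity component of the automorphism group can only shrink under a blowup. Following \cite[\S2]{Ko06}, one can therefore pass to a compactification on which it is minimal, and then try to identify it. The full automorphism group does not behave in this way. A blowup can create new automorphisms, these need not preserve $U$, and the group can have infinitely many components. Our main tool against this is a way of blowing up a boundary stratum so that every automorphism of the result descends.

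\subsection{Contents}

Section~\ref{sec:models} collects basic facts on equivariant compactifications and on the rational quotient of $U$ by the identity component $\Gc$ of $G$. In Section~\ref{sec:connected} we show that $\Aut^\circ(W)=\Gc$ for all sufficiently high compactifications $W$ (Proposition~\ref{prop:connected}). The key point is to restrict vector fields to an orbit, and to test them against all the morphisms from $\Gc$ to its flag varieties at once.

In Section~\ref{sec:boundary} we study the group $\sfA(W)$ of automorphisms that send each boundary component to one of its $G$-translates. We prove that it equals $G$ for all sufficiently high $W$ (Proposition~\ref{prop:A=G}). In Section~\ref{sec:chains} we replace boundary strata of codimension $2$ by long asymmetric chains of $\bbP^1$-bundles. We show that automorphisms must respect these chains (Proposition~\ref{prop:chain}), and deduce Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains examples.

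\subsection{Relations with other results}

If the variety is not prescribed, realization theorems are known. Brion \cite{Br14} realized connected algebraic groups as connected automorphism groups. Florence \cite{Fl23} realized every linear algebraic group as the automorphism group scheme of a blowup of a projective space. In Theorem~\ref{thm:main}, by contrast, the $G$-variety $U$ is given and only the boundary may be modified.

The finiteness statement in Proposition~\ref{prop:finite} is close to a theorem of Brion \cite[Theorem~1]{Br19} on automorphisms that fix a field of invariants. The use of invariant valuations, and of formal arcs to detect them, goes back to Luna and Vust \cite{LV83}.

\subsection{Some notations and conventions}

Varieties are irreducible. From now on $G$ and $U$ are as in Theorem~\ref{thm:main}, and $\fg=\Lie(G)$. Properness means that the map $G\times U\to U\times U$, $(g,u)\mapsto(gu,u)$, is proper. It implies that stabilizers are finite and that orbits are closed in $U$. The orbits are affine of positive dimension, hence not complete.

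For a projective variety $W$, we denote by $\Aut^\circ(W)$ the identity component of $\Aut(W)$. A prime divisor $E$ on a normal variety defines a valuation $v_E$ of the function field. Positive multiples of such valuations are called divisorial. We use equivariant resolution of singularities and principalization \cite[Chapter~3]{Ko07} without further comment.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Models}\label{sec:models}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definition and first properties}

\begin{dfn}
A \emph{model} is a smooth projective $G$-variety $W$ which contains $U$ as a dense open $G$-subvariety, and such that $\partial W:=W\smallsetminus U$ is a simple normal crossing divisor. We write $W'\geq W$ if the identity of $U$ extends to a morphism $W'\to W$.
\end{dfn}

\begin{lem}\label{lem:models}
\begin{enumerate}
\item\label{it:dominate} Every projective $\Gc$-equivariant compactification of $U$ is dominated by a model. In particular models exist, and any two are dominated by a third.
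\item\label{it:principal} Let $W$ be a model and let $\fa\subset\calO_W$ be a $\Gc$-stable ideal which is trivial on $U$. Then $\fa\calO_{W'}$ is invertible for some model $W'\geq W$.
\item\label{it:extract} Let $Y\subset W$ be a $\Gc$-stable closed subvariety which meets $U$. Let $v$ be a $\Gc$-invariant divisorial valuation of $k(Y)$ whose center lies in $\partial W$. Then for some model $W'\geq W$, the center of $v$ on the strict transform of $Y$ is a divisor.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:dominate} Let $X$ be the given compactification. The $\Gc$-equivariant morphisms $G\to X$ form a projective $G$-variety, isomorphic to a power of $X$. The variety $U$ embeds in it $G$-equivariantly by $u\mapsto(g\mapsto gu)$. We take the closure of $U$, and resolve it together with its boundary. A first $X$ exists by \cite{Su74}. Given two models, we take for $X$ the closure of $U$ in their product.

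\eqref{it:principal} Apply \eqref{it:dominate} to the blowup of $\fa$.

\eqref{it:extract} Blow up the ambient variety along the center of $v$, replace $Y$ by its strict transform, and repeat. By Zariski's lemma \cite[Lemma~2.45]{KM98}, after finitely many steps the center is a divisor of the strict transform. All the centers are $\Gc$-stable and lie over $\partial W$, so we conclude by \eqref{it:dominate}.
\end{proof}

\begin{lem}\label{lem:closed-orbits}
Every closed $\Gc$-orbit in a model $W$ is contained in $\partial W$, and has codimension at least $2$ in $W$.
\end{lem}

\begin{proof}
Such an orbit is complete, so it is not in $U$. Its dimension is at most $\dim G-\dim B$, where $B$ is a Borel subgroup. Since $\dim W\geq\dim G$, this suffices if $\dim B\geq2$. Otherwise $\Gc=\Gm$ and the orbit is a point, while $\dim W\geq 2$.
\end{proof}

\begin{lem}\label{lem:ample}
Every model $W$ carries a $G$-invariant ample divisor, not necessarily effective.
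\end{lem}

\begin{proof}
Let $\calL$ be a $\Gc$-linearized ample line bundle, and let $P\to W$ be the associated $\Gm$-torsor. Over $U$, the group $\Gc\times\Gm$ acts on $P$ with finite stabilizers. By Rosenlicht's theorem \cite[\S2.3]{PV94}, there is a $\Gc$-invariant function $f\in k(P)=k(W)(t)$ which is not in $k(W)$.

Write $f=p/q$ with $p,q\in k(W)[t]$ coprime. Each element of $\Gc$ preserves the grading of $k(W)[t]$, and multiplies $p$ and $q$ by the same element of $k(W)^\times$. Among the nonzero terms of $p$ and $q$, two have different degrees. Their ratio is a $\Gc$-invariant rational section of a nonzero power of $\calL$. We thus obtain a $\Gc$-invariant ample divisor, and we sum its translates under $G/\Gc$.
\end{proof}

\subsection{The rational quotient}\label{ss:quotient}

Set $K=k(U)^{\Gc}$, and let $\Pi$ be the finite group of automorphisms of $K$ induced by $G$. Fix a smooth projective variety $Z$ with function field $K$ on which $\Pi$ acts. By Rosenlicht's theorem \cite[Theorem~4.4]{PV94} and generic smoothness, there are dense open subsets $U^\circ\subset U$ and $Z^\circ\subset Z$, and a smooth surjective morphism
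\[
\pi:U^\circ\longrightarrow Z^\circ
\]
whose fibers are $\Gc$-orbits. The $\Gc$-stable prime divisors of $U^\circ$ are the preimages of the prime divisors of $Z^\circ$.

If $E$ is a $\Gc$-stable prime divisor on a model, we denote by $c(E)\subset Z$ the center of the restriction of $v_E$ to $K$. (Thus $c(E)=Z$ if this restriction is trivial.) An automorphism $\sigma$ of a model which normalizes $\Gc$ permutes the $\Gc$-stable prime divisors. It also induces a birational automorphism $\sigma_Z$ of $Z$, compatibly with the restriction of valuations.

\begin{lem}\label{lem:over-D}
For every prime divisor $D\subset Z$ which meets $Z^\circ$, some model has a boundary component $E$ with $c(E)=D$.
\end{lem}

\begin{proof}
Let $W$ be a model, and let $X$ be the normalization of the closure of the graph of $\pi$ in $W\times Z$. For $z\in Z^\circ$, the closure in $W$ of the orbit $\pi^{-1}(z)$ meets $\partial W$. Hence the preimage of $\partial W\times D$ in $X$ has an irreducible component $C$ which dominates $D$, and $C$ is $\Gc$-stable. On the normalized blowup of $X$ along $C$, choose a prime divisor which dominates $C$. Its valuation is $\Gc$-invariant, has center in $\partial W$, and has center $D$ on $Z$. Now apply Lemma~\ref{lem:models}\eqref{it:extract} with $Y=W$.
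\end{proof}

\begin{lem}\label{lem:rigid-Z}
There is a finite set $\calD$ of prime divisors of $Z$ with the following properties.
\begin{enumerate}
\item Each $D\in\calD$ meets $Z^\circ$ and is not birationally ruled.
\item If a birational automorphism of $Z$ sends $v_D$ into $\Pi\cdot v_D$ for each $D\in\calD$, then it belongs to $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\dim Z=0$ we take $\calD=\varnothing$. Otherwise, we first construct a set $\calD_1$ such that the birational automorphisms sending $v_D$ into $\Pi\cdot v_D$ for all $D\in\calD_1$ form a finite subset $R\subset\Aut(Z)$.

If $\dim Z=1$, any three points of $Z^\circ$ will do. If $\dim Z\geq2$, let $\calD_1=\{D\}$, where $D$ is a general member of a very ample linear system such that $K_Z+D$ is very ample. Then $K_D$ is ample, so $D$ is not ruled.

Since $D$ is smooth, all exceptional divisors over $Z$ have nonnegative discrepancy for the pair $(Z,D)$. Hence $H^0(Z,K_Z+D)$ consists of the rational forms of top degree which have order at least $-1$ at $v_D$, and nonnegative order at every other divisorial valuation. A birational automorphism fixing $v_D$ preserves this space, and is therefore an automorphism of the pair $(Z,D)$. There are only finitely many of these, because $Z\smallsetminus D$ is of log general type \cite[Theorem~11.12]{Ii82}. Thus $R$ is a finite subset of $\Aut(Z)$.

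Now let $D'$ be a general point if $\dim Z=1$, and a general member of the same linear system otherwise. Then $\rho(D')\neq D'$ for all $\rho\in R\smallsetminus\{1\}$. Since $\Pi R=R$, the set $\calD=\calD_1\cup\{D'\}$ has the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The identity component}\label{sec:connected}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Stable subvarieties}

If $W'\geq W$, then by Blanchard's lemma \cite[\S7.2]{Br17} the action of $\Aut^\circ(W')$ descends to $W$, so that $\Aut^\circ(W')\subset\Aut^\circ(W)$. We fix a model $W_1$ for which
\[
H:=\Aut^\circ(W_1)
\]
has minimal dimension. Then $\Gc\subset H$, and $\Aut^\circ(W)=H$ for all $W\geq W_1$.

\begin{lem}\label{lem:stable}
If $W\geq W_1$, every $\Gc$-stable closed subvariety $Y\subset W$ is $H$-stable. In particular, $H$ preserves the boundary components of $W$ and the $\Gc$-orbits in $U$.
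\end{lem}

\begin{proof}
Choose a closed $\Gc$-orbit $Y_0\subset Y$, and for $m\geq1$ set $\fa_m=I_Y+I_{Y_0}^m$. On some model $W'\geq W$ we have $\fa_m\calO_{W'}=\calO_{W'}(-F)$. By Lemma~\ref{lem:closed-orbits}, the divisor $F$ is exceptional for the $H$-equivariant morphism $W'\to W$. Since $H$ is connected, it preserves $F$. Hence it preserves the direct image of $\calO_{W'}(-F)$, which is the integral closure $\overline{\fa_m}$.

This settles the case $Y=Y_0$. Otherwise, let $v$ be a divisorial valuation of $k(Y)$ with center $Y_0$. For $h\in H$ we have $I_{hY}\subset\overline{\fa_m}$ for all $m$. So the image of $I_{hY}$ in $\calO_Y$ has value at least $m\cdot v(I_{Y_0})$ for all $m$, and is therefore zero. Thus $Y\subset hY$, and equality follows.
\end{proof}

\subsection{Vector fields on an orbit}

\begin{lem}\label{lem:orbit}
Let $O\subset U$ be a $\Gc$-orbit, and let $\xi\in\Lie(H)$. Then the vector field $\xi|_O$ is induced by an element of $\fg$.
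\end{lem}

\begin{proof}
Let $v$ be a $\Gc$-invariant divisorial valuation of $k(O)$. Its center on the closure of $O$ in $W_1$ lies in $\partial W_1$. By Lemma~\ref{lem:models}\eqref{it:extract}, $v$ corresponds to a prime divisor on the normalization of the closure of $O$ in some model $W\geq W_1$. By Lemma~\ref{lem:stable}, $H$ acts on this normalization and preserves $O$, so it preserves that divisor. Hence
\begin{equation}\label{eq:log}
v(\xi f)\geq v(f)
\end{equation}
for all $f\in k(O)$.

Choose a base point in $O$, and lift $\xi|_O$ along the finite \'etale orbit map $\Gc\to O$. We denote the lift by $\xi$ again. In characteristic $0$ ramification is tame, so a derivation which is logarithmic along a divisor stays logarithmic along the divisors above it in a finite extension. Therefore \eqref{eq:log} holds for all $f\in k(\Gc)$ and all left invariant divisorial valuations $v$ of $k(\Gc)$.

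Let $V$ be a simple $\Gc$-module, and let $\mathcal B_V$ be the closed orbit in the space of lines of $V$. For $[e]\in\mathcal B_V$, consider the space of matrix coefficients
\[
M_e=\{g\mapsto\varphi(ge):\varphi\in V^*\}=V^*\otimes e\subset k[\Gc].
\]
We claim that $\xi(M_e)\subset M_e$. Choose a normal projective compactification $X$ of $\Gc$, equivariant for left translations, on which $g\mapsto[ge]$ extends to a morphism $q:X\to\mathcal B_V$. The fractional ideal $\calL=M_e\cdot\calO_X$ is trivial on $\Gc$, and is isomorphic to $q^*\calO(1)$. The stabilizer of $[e]$ is parabolic, hence connected, so $q_*\calO_X=\calO_{\mathcal B_V}$. The Borel--Weil theorem then gives $H^0(X,\calL)=M_e$.

If $f\in M_e$, then $\xi f$ is regular on $\Gc$. By \eqref{eq:log}, it is also a section of $\calL$ at the generic point of each boundary divisor of $X$. So $\xi f\in H^0(X,\calL)$, which proves the claim.

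The subspaces $M_e$ span $V^*\otimes V$. Hence $\xi$ restricts to a linear endomorphism of $V^*\otimes V$, and
\[
\xi(\varphi\otimes e)=a_{[e]}(\varphi)\otimes e
\]
for a morphism $a:\mathcal B_V\to\End(V^*)$. Since $\mathcal B_V$ is projective and connected, $a$ is constant. As $k[\Gc]=\bigoplus_VV^*\otimes V$, it follows that $\xi$ commutes with right translations. It is therefore induced by an element of $\fg$ acting on the left.
\end{proof}

\subsection{Determination of the identity component}

\begin{prop}\label{prop:connected}
We have $\Aut^\circ(W)=\Gc$ for all $W\geq W_1$. In particular, every automorphism of such a model normalizes $\Gc$.
\end{prop}

\begin{proof}
Since stabilizers are finite, $\fg\otimes\calO_U$ is a subbundle of the tangent bundle of $U$. By Lemma~\ref{lem:orbit} we therefore have
\[
\fg\subset\Lie(H)\subset\fg\otimes Q,\qquad\text{where } Q=\calO(U)^{\Gc}.
\]
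Write $\fg=\mathfrak z\oplus\bigoplus_i\fg_i$, where $\mathfrak z$ is the center and the $\fg_i$ are the simple ideals. The decomposition of the $\Gc$-module $\Lie(H)$ into isotypic components has the form
\[
\Lie(H)=\mathfrak h_0\oplus\bigoplus_i\fg_i\otimes Q_i,
\]
where $\mathfrak h_0\subset\mathfrak z\otimes Q$ and each $Q_i\subset Q$ is a finite-dimensional subspace containing $1$. Since $[\fg_i,\fg_i]=\fg_i$, the subspace $Q_i$ is a subalgebra of the domain $Q$. Hence $Q_i=k$.

Now let $\xi\in\mathfrak h_0$, and let $\chi$ be a character of the connected center of $\Gc$. This torus acts faithfully, so there is a nonzero eigenfunction $f\in k(U)$ of weight $\chi$. Then $\xi f/f=\langle\chi,\xi\rangle\in Q$. This function is regular on $U$. It has no pole along $\partial W_1$, because $\xi$ is tangent to the boundary components. So it is constant for every $\chi$, which means that $\xi\in\mathfrak z$. Thus $\Lie(H)=\fg$ and $H=\Gc$.
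\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automorphisms which respect the boundary}\label{sec:boundary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Finiteness}

\begin{dfn}
For a model $W$, we denote by $\sfA(W)$ the group of automorphisms of $W$ which send every component of $\partial W$ to one of its $G$-translates.
\end{dfn}

This group contains $G$ and preserves $U$. We fix a set $\calD$ as in Lemma~\ref{lem:rigid-Z}. Using Lemma~\ref{lem:over-D}, we also fix a model $W_2\geq W_1$ which has, for each $D\in\calD$, a boundary component $E$ with $c(E)=D$. All models $W\geq W_2$ then have the same property.

\begin{prop}\label{prop:finite}
Let $W\geq W_2$.
\begin{enumerate}
\item\label{it:orbits} The group $\sfA(W)$ preserves every $G$-orbit in $U$ and every $G$-invariant divisor on $W$.
\item\label{it:algebraic} It is a linear algebraic group with identity component $\Gc$.
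\item\label{it:descends} If $W'\geq W$, then $\sfA(W')\subset\sfA(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:orbits} Let $\sigma\in\sfA(W)$. Then $\sigma_Z$ sends $v_D$ into $\Pi\cdot v_D$ for each $D\in\calD$, so $\sigma_Z\in\Pi$. After multiplying $\sigma$ by an element of $G$, we may assume that $\sigma_Z=1$. The set $\{u\in U:\sigma(u)\in\Gc u\}$ is then dense. It is closed because the action is proper, so it equals $U$.

The components of a $G$-invariant divisor are $\Gc$-stable. Those which meet $U$ are preserved by $\sigma$, and the others are permuted within their $G$-orbits. So $\sigma$ preserves the divisor.

\eqref{it:algebraic} Let $A$ be a $G$-invariant ample divisor on $W$ (Lemma~\ref{lem:ample}). Its stabilizer in $\Aut(W)$ is a linear algebraic group, with identity component $\Gc$ by Proposition~\ref{prop:connected}. By \eqref{it:orbits}, $\sfA(W)$ lies between $\Gc$ and this stabilizer.

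\eqref{it:descends} Let $p:W'\to W$ be the natural morphism. By \eqref{it:orbits}, $\sfA(W')$ preserves $p^*A$. Hence it acts on the section ring of $p^*A$, whose Proj is $W$. The resulting automorphisms of $W$ belong to $\sfA(W)$.
\end{proof}

\subsection{Cocharacters and valuations}

Fix a faithful finite-dimensional $G$-module $V$. For a cocharacter $\lambda$ of $\Gc$ and a nonzero element $w\in\Sym(V)$, let $\nu_\lambda(w)$ be the order at $t=0$ of $\lambda(t)\cdot w$. This defines a valuation $\nu_\lambda$ on the fraction field of $\Sym(V)$, which is nontrivial if $\lambda$ is. For $s\in G$ we have $\nu_\lambda(sw)=\nu_{s^{-1}\lambda s}(w)$. The parabolic subgroup $P(\lambda)\subset\Gc$ attached to $\lambda$ is the stabilizer of the filtration of $V$ defined by $\nu_\lambda$.

\begin{lem}\label{lem:cocharacter}
Let $\Phi$ be a finite group of automorphisms of $\Gc$. There is a nontrivial cocharacter $\lambda$ such that, for all $\beta\in\Phi\smallsetminus\{1\}$, the valuation $\nu_{\beta\circ\lambda}$ is not a positive multiple of $\nu_\lambda$.
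\end{lem}

\begin{proof}
Let $\Phi_0\subset\Phi$ be the subgroup of elements which fix every Borel subgroup. Since the flag variety is irreducible, there is a Borel subgroup $B$ whose stabilizer in $\Phi$ is $\Phi_0$. Let $T\subset B$ be a maximal torus.

If $\beta\in\Phi_0$ and $g\in\Gc$, then $g^{-1}\beta(g)$ normalizes all Borel subgroups, so it is central. Hence $\beta$ preserves $T$ and is trivial on the derived subgroup. It follows that $\Phi_0$ acts faithfully on the cocharacter lattice of $T$. We can therefore choose a nontrivial cocharacter $\lambda$ of $T$ with $P(\lambda)=B$ and with trivial stabilizer in $\Phi_0$.

Suppose that $\nu_{\beta\circ\lambda}=r\nu_\lambda$ with $r>0$. Then $\beta(B)=P(\beta\circ\lambda)=B$, so $\beta\in\Phi_0$. Evaluating on the $T$-weight vectors of $V$ gives $\beta\circ\lambda=r\lambda$. As $\beta$ has finite order we get $r=1$, and so $\beta=1$.
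\end{proof}

\subsection{Determination of the group $\sfA(W)$}

By Proposition~\ref{prop:finite}, we can fix a model $W_3\geq W_2$ such that $\sfA:=\sfA(W_3)$ has the least possible number of components. Then $\sfA(W)=\sfA$ for all $W\geq W_3$.

\begin{prop}\label{prop:A=G}
We have $\sfA(W)=G$ for all $W\geq W_3$.
\end{prop}

\begin{proof}
A point $x\in U(k(\!(t)\!))$ extends to a formal arc on every model. Let $\fa\subset\calO_{W_3}$ be a $G$-stable ideal which is trivial on $U$. On some model $W\geq W_3$ it becomes the ideal of a $G$-invariant divisor, and this divisor is preserved by $\sfA$. Hence
\begin{equation}\label{eq:orders}
\ord_{\sigma(x)}(\fa)=\ord_x(\fa)\qquad\text{for all $\sigma\in\sfA$.}
\end{equation}

Fix $\sigma\in\sfA$. We claim that \emph{for every $u\in U$, the coset $G\sigma$ contains an element which fixes $u$ and centralizes $\Gc$.}

By Proposition~\ref{prop:finite}\eqref{it:orbits}, some $\sigma'\in G\sigma$ fixes $u$. The stabilizer $\sfA_u$ is finite, and we let $\lambda$ be given by Lemma~\ref{lem:cocharacter} for its image in $\Aut(\Gc)$. Set $S=G_u$ and $\mu=\sigma'\lambda\sigma'^{-1}$. Then $\sigma'$ sends the arc $\lambda(t)u$ to the arc $\mu(t)u$.

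Let $w\in\Sym(V)$ be nonzero and $S$-invariant. As $\psi$ runs over the linear forms on $\Sym(V)$, the functions $gu\mapsto\psi(gw)$ form a finite-dimensional $G$-module $M$ of regular functions on $Gu$, without common zero. Let $Y$ be the closure of $Gu$ in $W_3$, so that $Y\cap U=Gu$, and let $J$ be the ideal of $\partial W_3$. For $m\gg0$, the product $J^mM\calO_Y$ is an ideal of $\calO_Y$. Its preimage $\fa\subset\calO_{W_3}$ is $G$-stable and trivial on $U$, and
\[
\ord_{\lambda(t)u}(\fa)=m\cdot\ord_{\lambda(t)u}(J)+\nu_\lambda(w).
\]
The same formula holds for $\mu$. Applying \eqref{eq:orders} to $\fa$ and to $J$, we obtain $\nu_\lambda(w)=\nu_\mu(w)$.

We apply this to $w=\prod_{s\in S}sf$, for an arbitrary nonzero $f\in\Sym(V)$. This gives
\[
\sum_{s\in S}\nu_{s^{-1}\lambda s}=\sum_{s\in S}\nu_{s^{-1}\mu s}.
\]
By the weak approximation theorem, pairwise inequivalent nontrivial valuations are linearly independent. Hence $\nu_\mu$ is a positive multiple of $\nu_{s\lambda s^{-1}}$ for some $s\in S$. Set $\tau=s^{-1}\sigma'\in\sfA_u$. Then $\nu_{\tau\lambda\tau^{-1}}$ is a positive multiple of $\nu_\lambda$, so $\tau$ centralizes $\Gc$ by the choice of $\lambda$. This proves the claim.

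The orders of the groups $\sfA_u$ are bounded, since the stabilizer group scheme is quasi-finite over $U$. So they all divide some integer $d\geq1$. The centralizer of $\Gc$ in $\sfA$ contains the center of $\Gc$ as a central diagonalizable subgroup of finite index. It therefore has only finitely many elements of order dividing $d$.

By the claim, $U$ is thus covered by the fixed loci of finitely many elements of $G\sigma$. Since $U$ is irreducible, one of these elements is the identity. Hence $\sigma\in G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chains of exceptional divisors}\label{sec:chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Nodes}

A \emph{node} of a model is a connected component of the intersection of two distinct boundary components. A model is called \emph{tidy} if every boundary component contains a node, and if distinct boundary components in the same $G$-orbit are disjoint.

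\begin{lem}\label{lem:tidy}
Every model is dominated by a tidy model.
\end{lem}

\begin{proof}
If a boundary component $E$ meets no other one, we blow up a closed $G$-orbit in $G\cdot E$. By Lemma~\ref{lem:closed-orbits} this creates new components, each meeting a translate of $E$. So we may assume that every component contains a node.

Now blow up the strict transforms of all the boundary strata, in order of increasing dimension. The boundary components of the result are indexed by the original strata, and each of them contains a node. Two components indexed by strata of the same dimension are disjoint. Hence the result is tidy.
\end{proof}

Let $W$ be tidy, let $C\subset E\cap E'$ be a node, and let $g\in G$. If $gC$ meets $C$, then $gE=E$, $gE'=E'$ and $gC=C$. Hence $G\cdot C$ is smooth, and its blowup is again a tidy model. We call this an \emph{elementary blowup}.

We now fix a tidy model $W_4\geq W_3$. A model will be called \emph{admissible} if it is obtained from $W_4$ by a finite sequence of elementary blowups.

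\subsection{Images of boundary components}

An automorphism might send a boundary component to a divisor which meets $U$. The next lemma limits these divisors, uniformly in the admissible model.

\begin{lem}\label{lem:S}
There is a finite $G$-stable set $\calS$ of prime divisors of $U$ with the following property. If $W$ is admissible and $\sigma\in\Aut(W)$, then $\sigma$ sends every boundary component either to a boundary component or to the closure of a member of $\calS$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:connected}, $\sigma$ permutes the $\Gc$-stable prime divisors. If $\dim Z=0$ then $U$ is a single $\Gc$-orbit, and we take $\calS=\varnothing$. Assume now that $\dim Z\geq1$.

A boundary component $E$ of an admissible model has log discrepancy $0$ for the pair $(W_4,\partial W_4)$. Fix a log resolution of this pair on which the rational map to $Z$ is a morphism. The center of $E$ on this resolution is a stratum of the union of the exceptional divisors and the strict transform of $\partial W_4$. So only finitely many subvarieties of $Z$ arise as $c(E)$.

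We can therefore choose a proper closed subset $\Delta\subset Z$, independent of the admissible model $W$, with two properties. First, $\Delta$ contains $Z\smallsetminus Z^\circ$. Second, every prime divisor $E\subset W\smallsetminus U^\circ$ satisfies $c(E)=Z$ or $c(E)\subset\Delta$. If a prime divisor $D'\subset Z$ is not contained in $\Delta$, then exactly one $\Gc$-stable prime divisor of $W$ has center $D'$, namely the closure of $\pi^{-1}(D')$.

Let $D\in\calD$. The residue field of the valuation $\sigma_Z(v_D)$ is not ruled. By Abhyankar's lemma \cite[Proposition~1.3]{KM98}, exceptional divisors over the smooth variety $Z$ are ruled. So $\sigma_Z(v_D)=v_{D'}$ for a prime divisor $D'\subset Z$. At least two $\Gc$-stable prime divisors of $W$ have center $D$: a boundary component, and the closure of $\pi^{-1}(D)$. Their images under $\sigma$ have center $D'$, so $D'$ is a component of $\Delta$.

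By Lemma~\ref{lem:rigid-Z}, the valuations $\sigma_Z(v_D)$ for $D\in\calD$ determine $\sigma_Z$ up to an element of $\Pi$. Hence $\sigma_Z$ belongs to a finite set $R$ which is independent of $W$ and $\sigma$.

Choose a dense open subset $Z'\subset Z^\circ$ on which $\rho^{-1}$ is an open immersion into $Z\smallsetminus\Delta$, for all $\rho\in R$. Let $E$ be a boundary component of $W$. If $\sigma(E)$ met $\pi^{-1}(Z')$, then $c(\sigma(E))$ would be a divisor meeting $Z'$. Then $c(E)$ would be a divisor not contained in $\Delta$, which is impossible. We can therefore take for $\calS$ the set of $G$-translates of the divisorial components of $U\smallsetminus\pi^{-1}(Z')$.
\end{proof}

We fix such a set $\calS$. A node of an admissible model is called \emph{clean} if it does not lie in the closure of any member of $\calS$.

\begin{lem}\label{lem:clean}
There is an admissible model in which every boundary component contains a clean node.
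\end{lem}

\begin{proof}
Let $C$ be a node of an admissible model $W$. In the two-dimensional regular local ring $\calO_{W,C}$, let $xy$ be an equation of $\partial W$, and let $f$ be an equation of the closure of the union of the members of $\calS$. Let $i(C)$ be the length of $\calO_{W,C}/(f,xy)$. It is finite, and it vanishes if and only if $C$ is clean.

After the elementary blowup of $G\cdot C$, there are two nodes $C'$ and $C''$ which dominate $C$. If $f$ has multiplicity $m$, the usual formula for intersection numbers under a blowup gives
\[
i(C')+i(C'')\leq i(C)-2m+m=i(C)-m.
\]

Start with the set $\calN$ of all nodes of $W_4$. If some $C\in\calN$ is not clean, blow up $G\cdot C$. In $\calN$, replace each translate of $C$ by the two nodes which dominate it, and the other members by their strict transforms. The new set is $G$-stable, and every boundary component still contains one of its members. The sum of $i$ over $\calN$ has decreased, so this process terminates.
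\end{proof}

\subsection{Chains}

\begin{const}\label{const:chain}
Let $W$ be an admissible model, let $C\subset E\cap E'$ be a node, and let $N\geq4$. First blow up $C$. Next blow up the intersection of the exceptional divisor with the strict transform of $E'$. Then, $N-2$ times, blow up the node which dominates $C$ and lies on the strict transform of $E$. We do the same over all $G$-translates of $C$, and obtain an admissible model $W^{(N)}\geq W$.

Over $C$, the exceptional divisors form a chain $F_1,\dots,F_N$. It joins the strict transform $F_0$ of $E'$ to the strict transform $F_{N+1}$ of $E$. For $1\leq i\leq N$, the divisor $F_i$ is a $\bbP^1$-bundle over $C$, which meets $F_{i-1}$ and $F_{i+1}$ transversally along two disjoint sections. If $\ell_i$ is a fiber of $F_i\to C$ and $d_i=-F_i\cdot\ell_i$, then
\begin{equation}\label{eq:degrees}
(d_1,\dots,d_N)=(1,3,2,2,\dots,2,1).
\end{equation}
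\end{const}

\begin{prop}\label{prop:chain}
Assume that $C$ is clean. For $N\gg0$, every automorphism of $W^{(N)}$ descends to an automorphism of $W$ which preserves $G\cdot E$ and $G\cdot E'$.
\end{prop}

\begin{proof}
We first prove a propagation statement. Let $\sigma\in\Aut(W^{(N)})$, let $1\leq i,j\leq N$ and let $\delta,\varepsilon\in\{\pm1\}$. We claim that
\begin{equation}\label{eq:propagate}
\left.\begin{aligned}\sigma(F_i)&=F_j\\ \sigma(F_{i-\delta})&=F_{j-\varepsilon}\end{aligned}\right\}
\quad\Longrightarrow\quad d_i=d_j\ \text{ and }\ \sigma(F_{i+\delta})=F_{j+\varepsilon}.
\end{equation}

The curve $\gamma=\sigma(\ell_i)$ spans an extremal ray of the cone of curves of $F_j$, and $F_{j-\varepsilon}\cdot\gamma=1$. Let $p:F_j\to C$ be the projection, and let $s:C\to F_j$ be the section cut out by $F_{j+\varepsilon}$. On $F_j$ we have a numerical equivalence
\[
\gamma\equiv\ell_j+s_*p_*\gamma.
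\]
Indeed, both sides have the same degree on the section $F_j\cap F_{j-\varepsilon}$ and on pullbacks from $C$, and these classes generate the Picard group. By extremality, $\gamma$ is proportional to $\ell_j$, so it is a fiber of $p$. In particular $d_i=d_j$.

The divisor $\sigma(F_{i+\delta})$ now has degree $1$ on $\ell_j$. By Lemma~\ref{lem:S}, it is a boundary component or the closure of a member of $\calS$. Since $C$ is clean, the only divisors of these kinds which meet a general fiber of $p$ are $F_{j-1}$, $F_j$ and $F_{j+1}$. Hence $\sigma(F_{i+\delta})=F_{j+\varepsilon}$, which proves \eqref{eq:propagate}.

Let $b$ be the number of boundary components of $W$ plus the cardinality of $\calS$, and take $N\geq2b+5$. By Lemma~\ref{lem:S}, at most $b$ of the divisors $F_3,\dots,F_{N-1}$ are sent by $\sigma$ to divisors which are not exceptional over $W$. So two consecutive ones, $F_i$ and $F_{i+1}$, are both sent to exceptional divisors. Their images meet, so they are neighbors in one chain. After multiplying $\sigma$ on the left by an element of $G$, we have
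\[
\sigma(F_i)=F_j,\qquad\sigma(F_{i+1})=F_{j+\varepsilon}
\]
for some $j$ and some $\varepsilon\in\{\pm1\}$.

By \eqref{eq:propagate} and induction, $\sigma(F_{i+t})=F_{j+\varepsilon t}$ and $d_{i+t}=d_{j+\varepsilon t}$ as long as both indices lie in $[1,N]$. In particular $d_j=2$, so $3\leq j\leq N-1$. By \eqref{eq:degrees}, the first term different from $2$ in the sequence $(d_{i+t})_{t\geq0}$ equals $1$, and it occurs at $t=N-i$. If $\varepsilon=-1$, the first such term in $(d_{j+\varepsilon t})_{t\geq0}$ equals $3$, which is a contradiction. Hence $\varepsilon=1$ and $j=i$.

Applying \eqref{eq:propagate} in both directions, we see that $\sigma$ preserves each of $F_0,\dots,F_{N+1}$, and sends fibers of $F_m\to C$ to fibers for $1\leq m\leq N$.

The same argument applies to $\sigma g$ for each $g\in G$. Hence every automorphism of $W^{(N)}$ permutes the curves contracted by $W^{(N)}\to W$, and preserves the strict transforms of $G\cdot E$ and $G\cdot E'$. Since this morphism has connected fibers and $W$ is normal, the automorphism descends to $W$ by the rigidity lemma.
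\end{proof}

\begin{rmk}
The entry $3$ in \eqref{eq:degrees} serves to fix the orientation of the chain. A chain of type $(2,\dots,2,1)$ could be completed by older components to a symmetric configuration. This happens when $E'$ is a fiber of a ruled surface and $E$ is a section.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:models} and~\ref{lem:tidy}, we may choose $W_4$ so that it dominates any given projective equivariant compactification. Let $W_5$ be an admissible model as in Lemma~\ref{lem:clean}. Choose clean nodes $C_1,\dots,C_r$ of $W_5$, in distinct $G$-orbits, such that every boundary component contains a translate of one of them.

Apply Construction~\ref{const:chain} to $C_1$, with $N$ as in Proposition~\ref{prop:chain}. This does not modify the generic points of $C_2,\dots,C_r$, so their strict transforms are clean nodes of an admissible model. Apply the construction to the strict transform of $C_2$, and continue in this way. Let $W$ be the model obtained after $r$ steps.

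By Proposition~\ref{prop:chain}, every automorphism of $W$ descends through all the intermediate models to an automorphism of $W_5$. This automorphism preserves $G\cdot E$ for each boundary component $E$ of $W_5$. Using Proposition~\ref{prop:A=G}, we conclude that
\[
G\subset\Aut(W)\subset\sfA(W_5)=G.
\]
This finishes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Homogeneous spaces}

\begin{ex}
Let $G$ be connected reductive with $\dim G\geq2$, and let $\Gamma\subset G$ be a finite subgroup which meets the center trivially. The action on $G/\Gamma$ is faithful and proper. So $G/\Gamma$ has a smooth projective equivariant compactification with automorphism group $G$. This includes the case where $\Gamma$ is trivial.
\end{ex}

\begin{ex}
Let $T$ be a torus of dimension $n\geq2$, and let $\Phi\subset\mathrm{GL}_n(\bbZ)$ be a finite subgroup. We apply Theorem~\ref{thm:main} to the action of $T\rtimes\Phi$ on $T$. It shows that every $\Phi$-stable projective fan has a smooth projective $\Phi$-stable refinement whose toric variety has automorphism group $T\rtimes\Phi$.
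\end{ex}

\subsection{Families of polarized varieties}

Koll\'ar's question was motivated by the construction in \cite[paragraph~2]{Ko06}. Theorem~\ref{thm:main} makes this construction available for all $G$ and $U$ as above.

\begin{cor}
There is a smooth projective family $(X_u,L_u)_{u\in U}$ of polarized varieties such that, for all $u,u'\in U$, the isomorphisms $(X_u,L_u)\to(X_{u'},L_{u'})$ correspond bijectively to the elements $g\in G$ with $gu=u'$.
\end{cor}

\begin{proof}
We repeat Koll\'ar's argument. Let $W$ be as in Theorem~\ref{thm:main}, let $n=\dim W$, and let $A$ be a $G$-invariant ample divisor on $W$. Let $p:X_u\to W$ be the blowup of $u$, with exceptional divisor $E_u$, and set $L_u=p^*(mA)-E_u$. For $m\gg0$, the divisors $L_u$ (for all $u\in U$) and $K_W+(n-1)mA$ are ample. We have
\[
K_{X_u}+(n-1)L_u=p^*\bigl(K_W+(n-1)mA\bigr),
\]
so the pair $(X_u,L_u)$ determines $p$. An isomorphism $(X_u,L_u)\to(X_{u'},L_{u'})$ therefore descends to an element of $\Aut(W)=G$ which sends $u$ to $u'$. Conversely, every such element lifts to an isomorphism of polarized varieties.
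\end{proof}

\begin{thebibliography}{KM98}

\bibitem[Br14]{Br14}
M.~Brion, \emph{On automorphisms and endomorphisms of projective varieties}, in: Automorphisms in birational and affine geometry, Springer, 2014; arXiv:1304.7472.

\bibitem[Br17]{Br17}
M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. \textbf{94}, Amer. Math. Soc., 2017; arXiv:1509.03059.

\bibitem[Br19]{Br19}
M.~Brion, \emph{Some automorphism groups are linear algebraic}, arXiv:1912.06985.

\bibitem[Fl23]{Fl23}
M.~Florence, \emph{Realisation of linear algebraic groups as automorphism groups}, arXiv:2311.04118.

\bibitem[Ii82]{Ii82}
S.~Iitaka, \emph{Algebraic geometry. An introduction to birational geometry of algebraic varieties}, Graduate Texts in Mathematics \textbf{76}, Springer, 1982.

\bibitem[Ko06]{Ko06}
J.~Koll\'ar, \emph{Non-quasi-projective moduli spaces}, Ann. of Math. (2) \textbf{164} (2006), 1077--1096.

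\bibitem[Ko07]{Ko07}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Annals of Mathematics Studies \textbf{166}, Princeton University Press, 2007.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\bibitem[LV83]{LV83}
D.~Luna and Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem[PV94]{PV94}
V.~L.~Popov and E.~B.~Vinberg, \emph{Invariant theory}, in: Algebraic geometry IV, Encyclopaedia of Mathematical Sciences \textbf{55}, Springer, 1994.

\bibitem[Su74]{Su74}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\end{thebibliography}

\end{document}
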